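\documentclass[smallextended]{svjour3}
\smartqed
\usepackage{amssymb, amsmath, braket}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}

\def \C{{\mathbb C}}
\def \R{{\mathbb R}}
\def \K{{\mathbb K}}
\def \M{{\mathbb M}}
\def \A{{\mathcal A}}

\newtheorem{pro}{Procedure}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{ex}{Example}

\begin{document}

\title{Quantum channels realized by graph switching and the classification of interconvertible graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Dutta, Adhikari and Banerjee proposed graph switchings for the action of the Pauli, Hadamard and $C_{NOT}$ gates on states given by signless Laplacian matrices. We ask which quantum operations admit such a switching, and which graphs can be switched into each other. We answer both questions for arbitrary quantum channels and for graphs with real or complex weights. A channel acts as a switching on part of every graph if and only if it satisfies one family of row sum inequalities. The Hadamard gate does not, and the statement previously made for it fails for almost every simple graph. Two graphs are interconvertible by local switchings if and only if certain matrix algebras attached to them admit compatible isomorphisms, and the switchings are then explicit. For a single party and rational weights, this is decidable in polynomial time. In particular, for a single party, two connected simple graphs are interconvertible exactly when the two-dimensional Weisfeiler--Leman test does not distinguish them.
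\keywords{Signless Laplacian \and Graph switching \and Quantum channels \and Coherent algebras \and Weisfeiler--Leman test}
\end{abstract}

\section{Introduction}

A picture of a quantum state is most useful when it can follow the state through a process. If the picture is a graph, one would like each physical operation to become a rule for moving edges, and one would like to see from two graphs whether they carry the same physical resource. Both wishes lead to precise mathematical questions, which are the subject of this paper.

Braunstein, Ghosh and Severini \cite{BGS} represented states by combinatorial Laplacians and described some graph operations by quantum channels. The representation was extended to weighted graphs in \cite{HJ}, and to signless Laplacians with loops and complex weights in \cite{ABAK}. There the state of a graph $G$ is
$$\rho(G)=\frac{L(G)}{\tr L(G)},\qquad L(G)=D(G)+A(G).$$
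Dutta, Adhikari and Banerjee \cite{DAB} gave switching procedures $G\mapsto G^{U}$ intended to satisfy $\rho(G^U)=U\rho(G)U^\dagger$ for all $G$, where $U$ is a Pauli, Hadamard or $C_{NOT}$ gate. They later treated generalized Seidel switchings on special classes of graphs \cite{Seidel}. These works concern particular operations. To our knowledge, neither the set of all operations that can be realized on graphs nor the equivalence it induces has been determined.

In this paper we determine both. We call a channel a \emph{switching channel} if it takes states of graphs to states of graphs, also when it acts on only a part of the system. The results are as follows.
\begin{itemize}
\item Theorem \ref{t:char} characterizes the switching channels and gives the switching for each of them. It contains the Pauli and $C_{NOT}$ cases of \cite{DAB}. The Hadamard case of \cite{DAB} is false, and Theorem \ref{t:had} gives the exact condition under which it holds.
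\item Theorem \ref{t:main}, our main result, decides when two graphs can be converted into each other by products of switching channels. It allows any number of parties, any weights, and graphs of different orders.
\item For one party, Theorem \ref{t:alg} turns this criterion into a polynomial time algorithm. Theorem \ref{t:wl} identifies it, on connected simple graphs, with the two-dimensional Weisfeiler--Leman test \cite{WL}.
\end{itemize}

The closest earlier result is due to Man\v{c}inska, Roberson and Varvitsiotis \cite{MRV}. They proved that two simple graphs have isomorphic coherent algebras if and only if a doubly nonnegative relaxation of graph isomorphism is feasible, by reading its solutions as completely positive maps. Those maps are entrywise nonnegative, preserve the identity and the all-ones matrix, and have a prescribed pattern of zeros. We assume none of this. The combinatorial structure is forced by the sole requirement that graphs go to graphs, and for signed graphs the resulting equivalence is different (Example \ref{e:signed}).

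Several of our tools are borrowed. Requiring that a set of states be preserved in the presence of an ancilla is standard in resource theories \cite{CG}, and was studied for cones of nonnegative matrices in \cite{JS}. The use of equality in the Schwarz inequality, and the form of the channel in Procedure \ref{p:iso}, come from the theory of sufficient subalgebras \cite{Choi,Petz,KI,GLW}. Our algebras are close to Higman's weighted coherent configurations \cite{Higman,Hanaki}. The argument with entries of largest modulus in Lemma \ref{l:pair} is in the spirit of the theory of contractive projections \cite{Douglas}.

The paper is organized as follows. Section 2 fixes the notation. Section 3 describes all switching channels, and Section 4 classifies locally interconvertible graphs. Section 5 gives the algorithm and the connection with the Weisfeiler--Leman test. Section 6 concludes.

\section{Some Preliminaries}

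Let $\K$ be $\R$, as in \cite{DAB}, or $\C$, as in \cite{ABAK}. A graph $G$ over $\K$ on a finite set $V$ is given by a nonzero Hermitian adjacency matrix $A(G)=(a_{ij})$ with entries in $\K$ and loop weights $a_{ii}\ge0$. The degree matrix is $D(G)=\diag\{\sum_j|a_{ij}|\}$. Thus
$$L(G)_{ij}=a_{ij}\quad(i\ne j),\qquad L(G)_{ii}=2a_{ii}+\sum_{j\neq i}|a_{ij}|.$$
A nonzero Hermitian matrix $M$ over $\K$ is therefore a signless Laplacian, of a unique graph, if and only if
\begin{equation}\label{dd}
M_{ii}\ge\sum_{j\ne i}|M_{ij}|\qquad\text{for all } i.
\end{equation}
We call $\rho(G)$ a \emph{Laplacian state}. The combinatorial Laplacian states of \cite{BGS} are included, by giving every edge the weight $-1$.

We write $\M_V$ for the complex matrices indexed by $V$, $E_{ij}$ for the matrix units, $J$ for the all-ones matrix and $\circ$ for the entrywise (Schur) product. The support $\supp M$ is the set of positions of the nonzero entries of $M$, and $\|M\|_1=\sum_{i,j}|M_{ij}|$ is the \emph{entrywise} norm. The letters $X,Y,Z,H$ denote the Pauli and Hadamard gates.

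A channel $\Phi:\M_V\to\M_W$ is a completely positive trace preserving map. Its adjoint $\Phi^*$ is unital and completely positive, and satisfies
\begin{equation}\label{adj}
\tr(M\Phi^*(N))=\tr(\Phi(M)N),\qquad \Phi^*(N)_{ij}=\sum_{a,b}\overline{\Phi(E_{ij})_{ab}}\,N_{ab},
\end{equation}
as well as the Schwarz inequality \cite{Choi}
\begin{equation}\label{schwarz}
\Phi^*(N)\Phi^*(N)^\dagger\le\Phi^*(NN^\dagger).
\end{equation}

We call $\Phi$ a \emph{switching channel} over $\K$ if, for every finite set $S$, the map $\Phi\otimes\id_S$ takes every Laplacian state over $\K$ on $V\times S$ to a Laplacian state over $\K$ on $W\times S$. The set $S$ labels the qubits on which $\Phi$ does not act. Compositions and tensor products of switching channels are switching channels. The definition is a real restriction, as the next example shows.

\begin{ex}\label{e:had}
Let $G$ have vertices $00,01,10,11$ and a single edge of weight $1$ joining $00$ and $10$. Then $\rho(G)$ is the pure state $\ket{+}\ket{0}$. The gate $I_2\otimes H$ takes it to $\ket{+}\ket{+}$, whose density matrix $J/4$ violates (\ref{dd}). Hence no graph represents the output, contrary to Theorem 1 of \cite{DAB}. The proof given there transforms the adjacency matrix only, and $UD(G)U^\dagger$ need not be the degree matrix of the new graph.
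\end{ex}

\section{Switching methods for quantum channels}

We first write down the only possible switching for a given channel.

\begin{pro}\label{p:switch}
Let $\Phi:\M_V\to\M_W$ be a channel and $G$ a graph on $V\times S$. Construct $G^\Phi$ on $W\times S$ as follows.
\begin{enumerate}
\item For every ordered pair of vertices $(i,s),(j,t)$, equal or not, and all $a,b\in W$, assign the amount $L(G)_{(i,s),(j,t)}\,\Phi(E_{ij})_{ab}$ to the pair $(a,s),(b,t)$. Let $m_{xy}$ be the total assigned to the pair $x,y$.
\item Give the edge from $x$ to $y\neq x$ the weight $m_{xy}$.
\item Give the loop at $x$ the weight $\frac12\big(m_{xx}-\sum_{y\ne x}|m_{xy}|\big)$.
\end{enumerate}
\end{pro}

The procedure succeeds if the weights lie in $\K$ and the loop weights are nonnegative. The following theorem says when this always happens.

\begin{thm}\label{t:char}
For a channel $\Phi:\M_V\to\M_W$ the following are equivalent.
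\begin{enumerate}
\item[(i)] $\Phi$ is a switching channel over $\K$.
\item[(ii)] $\Phi\otimes\id_2$ takes the state of every graph on $V\times\{0,1\}$ consisting of one edge of weight $1$ to a Laplacian state over $\K$.
\item[(iii)] All matrices $\Phi(E_{ij})$ have entries in $\K$, and
\begin{equation}\label{row}
\sum_{b\in W}|\Phi(E_{ij})_{ab}|\le\Phi(E_{ii})_{aa}\qquad\text{for all } i,j\in V,\ a\in W.
\end{equation}
\end{enumerate}
In this case $G^\Phi$ is a graph and $\rho(G^\Phi)=(\Phi\otimes\id_S)(\rho(G))$ for every $G$.
\end{thm}

\begin{proof}
Clearly (i) implies (ii). Assume (ii) and take the edge joining $(i,0)$ and $(j,1)$, where $i=j$ is allowed. The image of its signless Laplacian is
$$\begin{bmatrix}\Phi(E_{ii})&\Phi(E_{ij})\\ \Phi(E_{ji})&\Phi(E_{jj})\end{bmatrix}.$$
Its entries lie in $\K$, and (\ref{dd}) in the row $(a,0)$ gives (\ref{row}).

Assume (iii). By (\ref{row}) with $j=i$, each $\Phi(E_{ii})$ is diagonal. Put $L=L(G)$ and write $(m_{xy})=(\Phi\otimes\id)(L)=\Lambda+N$, where $\Lambda$ and $N$ are the images of the diagonal and off-diagonal parts of $L$. Then $\Lambda$ is diagonal. For $x=(a,s)$, inequalities (\ref{row}) and (\ref{dd}) give
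$$\sum_y|N_{xy}|\le\sum_i\Phi(E_{ii})_{aa}\sum_{(j,t)\ne(i,s)}|L_{(i,s),(j,t)}|\le\sum_i\Phi(E_{ii})_{aa}L_{(i,s),(i,s)}=\Lambda_{xx}.$$
Hence $m_{xx}\ge\Lambda_{xx}-|N_{xx}|\ge\sum_{y\ne x}|m_{xy}|$. The matrix $(m_{xy})$ is Hermitian over $\K$, so it equals $L(G^\Phi)$. It has the same trace as $L$, which completes the proof.\qed
\end{proof}

We shall often use two consequences of (\ref{row}):
\begin{equation}\label{cons}
\Phi\text{ maps diagonal matrices to diagonal matrices},\qquad \|\Phi(E_{ij})\|_1\le1 .
\end{equation}
In particular $\|\Phi(M)\|_1\le\|M\|_1$. The switching channels from $\M_V$ to $\M_W$ also form a compact convex set.

Recall that a monomial matrix has exactly one nonzero entry in each row and column.

\begin{cor}\label{c:unitary}
Conjugation by a unitary $U$ is a switching channel if and only if $U$ is a scalar multiple of a monomial matrix over $\K$. If $U$ has order at least $3$, this condition is necessary even for $U$ to preserve the Laplacian states with no further qubit present.
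\end{cor}

\begin{proof}
By (\ref{cons}), each column of $U$ must have a single nonzero entry $u_i$. Then (\ref{row}) holds, and the remaining condition is $u_i\overline{u_j}\in\K$ for all $i,j$.

For the second claim, a pure Laplacian state has at most two nonzero amplitudes, by (\ref{dd}) in the row of the smallest one. Suppose a column $u$ of $U$ is nonzero at two positions $a,b$. Some other column $v$ is nonzero at a third position $c$. The vectors $u\pm v$ are the images of single edges and are nonzero at $c$, so each vanishes at $a$ or at $b$. They cannot vanish at the same one. Thus $v$ is nonzero at $a,b$ and $c$, which is impossible. So $U$ is monomial, and the images of single edges give $u_i\overline{u_j}\in\K$.\qed
\end{proof}

Thus $X$, $Y$, $Z$, $C_{NOT}$ and the Toffoli gate are switchings, while $H$ is not. For a given graph, the action of $H$ can be decided module by module, where the modules are the pairs $\{2i,2i+1\}$ as in \cite{DAB}. We state the result for the last qubit. The other qubits are handled by relabeling.

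\begin{thm}\label{t:had}
Let $G$ be a real graph on $\{0,\dots,2^n-1\}$, $L=L(G)$ and $H_n=I_2\otimes\dots\otimes I_2\otimes H$. Then $H_n\rho(G)H_n$ is a Laplacian state if and only if, for all $i$ and $\varepsilon=\pm1$,
\begin{multline*}
\min\{L_{2i,2i},L_{2i+1,2i+1}\}+\varepsilon L_{2i,2i+1}\\
\ge\sum_{j\ne i}\max\{|L_{2i,2j}+\varepsilon L_{2i+1,2j}|,\ |L_{2i,2j+1}+\varepsilon L_{2i+1,2j+1}|\}.
\end{multline*}
The proportion of labeled simple graphs of order $2^n$ that satisfy this condition tends to $0$ as $n\to\infty$.
\end{thm}

\begin{proof}
Let $M$ be a $2\times2$ block of $L$ and put $(x,y)=(1,\varepsilon)M$. The corresponding row of $HMH$ is $\frac12(x+y,x-y)$, and its absolute sum is $\max\{|x|,|y|\}$. For a diagonal block with diagonal entries $d_0,d_1$ and off-diagonal entry $w$, this row has diagonal entry $\frac12(d_0+d_1)+\varepsilon w$ and off-diagonal entry $\frac12(d_0-d_1)$. So the displayed inequality is (\ref{dd}) for $H_nLH_n$.

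Now let $G$ be a uniformly random simple graph, and take $i=0$, $\varepsilon=1$. The left side is at most one more than the degree of the vertex $0$, which is $(1+o(1))2^{n-1}$ with probability tending to $1$. The right side is a sum of $2^{n-1}-1$ independent terms. Each takes the values $0,1,2$ with probabilities $\frac1{16},\frac8{16},\frac7{16}$, and so has mean $\frac{11}8$. The law of large numbers gives the claim.\qed
\end{proof}

The Hadamard gate does become a switching when it is followed by a measurement. Let $\mathcal H_+$ be the channel that applies $H$ and then erases the off-diagonal entries, and let $\mathcal H_-$ be $\mathcal H_+$ followed by $X$.

\begin{cor}\label{c:qubit}
The real switching channels on one qubit are the convex combinations of eight channels: conjugation by $I_2,X,Y,Z$, the resets to $\ket0$ and $\ket1$, and $\mathcal H_\pm$.
\end{cor}

\begin{proof}
The eight channels satisfy (\ref{row}). Conversely, a real switching channel has
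\begin{equation}\label{qubit}
\Phi(E_{00})=\begin{bmatrix}p&0\\0&1-p\end{bmatrix},\quad
\Phi(E_{11})=\begin{bmatrix}1-q&0\\0&q\end{bmatrix},\quad
\Phi(E_{01})=\begin{bmatrix}c&\alpha\\ \beta&-c\end{bmatrix},
\end{equation}
and $\Phi(E_{10})=\Phi(E_{01})^T$. Condition (\ref{row}) reads
$$|c|+|\alpha|\le\min\{p,q\},\qquad |c|+|\beta|\le\min\{1-p,1-q\}.$$
Subtract from $\Phi$ the conjugation by $I_2$ or $Z$ with weight $|\alpha|$, the conjugation by $X$ or $Y$ with weight $|\beta|$, and $\mathcal H_+$ or $\mathcal H_-$ with weight $2|c|$. In each case choose the first option for a positive sign and the second for a negative sign. The remainder annihilates $E_{01}$ and $E_{10}$, and acts on the diagonal as a nonnegative multiple of a stochastic matrix. It is therefore a nonnegative combination of the two resets, the average of $I_2$ and $Z$, and the average of $X$ and $Y$.\qed
\end{proof}

\section{Locally interconvertible graphs}

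Let $G$ and $G'$ be graphs on $V_1\times\dots\times V_m$ and $W_1\times\dots\times W_m$, shared by $m$ parties. We call them \emph{locally interconvertible} if there are switching channels $\Phi_k:\M_{V_k}\to\M_{W_k}$ and $\Psi_k:\M_{W_k}\to\M_{V_k}$ such that
$$(\Phi_1\otimes\dots\otimes\Phi_m)(\rho(G))=\rho(G'),\qquad(\Psi_1\otimes\dots\otimes\Psi_m)(\rho(G'))=\rho(G).$$
For $m=1$ we say \emph{interconvertible}. Graphs related by the Pauli switchings of \cite{DAB} are the case of single qubit parties and unitary channels.

Let $\Delta_k(G)$ be the diagonal part of the reduced state of party $k$. We assume throughout that it is positive definite, and likewise for $G'$. This loses no generality. An index with probability zero occurs only in isolated vertices without loops, and can be deleted. Indeed, the inclusion of the remaining indices satisfies (\ref{row}). So does the channel that keeps their block, sends $E_{ii}$ to one fixed remaining diagonal unit for every deleted $i$, and annihilates all other matrix units. Put
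$$\Delta(G)=\Delta_1(G)\otimes\dots\otimes\Delta_m(G),\quad R(G)=\Delta(G)^{-1}\rho(G),\quad\tau_k(M)=\tr(\Delta_k(G)M).$$
Primes will denote the same objects for $G'$.

The invariant that we need is built from the ternary product
$$[M_1,M_2,M_3]=M_1\circ\overline{M_2}\circ M_3 .$$
Unlike the Schur product, it commutes with conjugation by every monomial unitary. A \emph{twisted coherent algebra} is a subspace of $\M_V$ that contains $I$ and is closed under the matrix product, the adjoint and the ternary product. An \emph{isomorphism} of such algebras is a linear bijection preserving these three operations.

A \emph{$k$-slice} of a matrix on $V_1\times\dots\times V_m$ is a matrix on $V_k$ obtained by fixing the row and column indices of all other parties. Let $\A_k(G)$ be the smallest twisted coherent algebra containing the $k$-slices of $R(G)$. Then
$$R(G)\in\A_1(G)\otimes\dots\otimes\A_m(G).$$

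\begin{lem}\label{l:basis}
A subspace $\mathcal T\subseteq\M_V$ closed under the ternary product has a basis of matrices with disjoint supports whose nonzero entries have modulus $1$. This \emph{standard basis} is unique up to phases.

If $\mathcal T$ is a twisted coherent algebra, then $V$ is partitioned into \emph{fibres} $F$ whose diagonal projections $I_F$ may be taken as basis elements. Each basis element $B$ is supported in one product $F_1\times F_2$ of fibres, and has the same number $r_B$ of nonzero entries in every row of $F_1$.
\end{lem}

\begin{proof}
Let $B\ne0$ have minimal support in $\mathcal T$. Any element of $\mathcal T$ supported in $\supp B$ is a multiple of $B$, since otherwise a linear combination would have smaller support. Applied to $[B,B,B]$, this shows that the nonzero entries of $B$ have equal modulus, which we scale to $1$. Applied to $[B,B,M]$, it shows that the restriction of any $M\in\mathcal T$ to $\supp B$ is a multiple of $B$. So distinct minimal supports are disjoint. Subtracting from $M$ its restrictions to them leaves an element that vanishes on every minimal support, and hence is zero. This proves existence. Uniqueness holds because the members of any such basis have minimal support.

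The fibres come from expanding $I$ in this basis. The matrix $I_{F_1}BI_{F_2}$ is supported in $\supp B$, so it is $0$ or $B$. Finally, the restriction of $BB^\dagger$ to the diagonal of $F_1$ is a multiple of $I_{F_1}$, and its entries count the nonzero entries in the rows of $B$.\qed
\end{proof}

A standard basis is characterized by the identities $[B,B,B]=B$ and $[B,B,B']=0$ for $B\ne B'$. So an isomorphism $f$ maps it to a standard basis. Since $f(I)=I$, we have $f(I_F)=I_{F^*}$ for a fibre $F^*$.

\begin{lem}\label{l:ratio}
Write $\Delta_k(G)=\diag\{\delta_i\}$. For each standard basis element $B$ of $\A_k(G)$, the ratio $\delta_i/\delta_j$ is constant for $(i,j)\in\supp B$. It equals $\tau_k(BB^\dagger)/\tau_k(B^\dagger B)$.
\end{lem}

\begin{proof}
Let $\A_\lambda$ consist of the members of $\A_k(G)$ supported on the pairs with $\delta_i/\delta_j=\lambda$. The sum of the spaces $\A_\lambda$ is a twisted coherent algebra. We show that it contains the $k$-slices of $R(G)$. It then equals $\A_k(G)$, and the first claim follows because $B$ has minimal support.

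These slices span $\Delta_k^{-1}\mathcal U$, where $\mathcal U$ is the span of the $k$-slices of $\rho(G)$. The space $\mathcal U$ is closed under the adjoint, so it is spanned by Hermitian matrices. For Hermitian $N\in\mathcal U$, both $\Delta_k^{-1}N$ and its adjoint $N\Delta_k^{-1}$ lie in $\A_k(G)$. On the support of a basis element occurring in $\Delta_k^{-1}N$, both are nonzero multiples of that element. Their entrywise quotient $\delta_i/\delta_j$ is thus constant there, as required.

The value of the constant follows from $\tau_k(BB^\dagger)=\sum_{(i,j)\in\supp B}\delta_i$ and $\tau_k(B^\dagger B)=\sum_{(i,j)\in\supp B}\delta_j$.\qed
\end{proof}

The next lemma explains why the ternary product appears.

\begin{lem}\label{l:pair}
Let $\Phi:\M_V\to\M_W$ and $\Psi:\M_W\to\M_V$ be switching channels. Suppose that $\Phi(\Delta)=\Delta'$ and $\Psi(\Delta')=\Delta$ for positive definite diagonal matrices $\Delta,\Delta'$. Then
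$$\mathcal S=\{M\oplus N:\ \Phi^*(N)=M,\ \Psi^*(M)=N\}$$
is a twisted coherent algebra on $V\sqcup W$.
\end{lem}

\begin{proof}
On $\M_V$ use the norm given by $\|M\|^2=\tr(\Delta MM^\dagger)=\sum_{i,j}\Delta_{ii}|M_{ij}|^2$, and on $\M_W$ use the same norm with $\Delta'$. By (\ref{adj}) and (\ref{schwarz}),
\begin{equation}\label{contr}
\|\Phi^*(N)\|\le\|N\|,\qquad\|\Psi^*(M)\|\le\|M\|\qquad\text{for all }M,N.
\end{equation}
The set $\mathcal S$ is a subspace that contains $I$ and is closed under the adjoint. Let $T=M\oplus N\in\mathcal S$ be nonzero. By (\ref{contr}), $\|M\|=\|N\|$.

\emph{Matrix product.} The matrix $\Phi^*(NN^\dagger)-MM^\dagger$ is positive semidefinite, and its trace against $\Delta$ is $\|N\|^2-\|M\|^2=0$. Hence it vanishes. The same holds for $\Psi^*$, so $TT^\dagger\in\mathcal S$. By polarization, $\mathcal S$ is closed under products.

\emph{Ternary product.} By (\ref{adj}) and (\ref{cons}), each entry of $M$ is a linear combination of the entries of $N$ with coefficients of absolute sum at most $1$, and conversely. So the largest modulus $\mu>0$ of an entry is the same in $M$ and $N$. Let $M_0$ and $N_0$ keep the entries of modulus $\mu$ and be zero elsewhere.

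If $|M_{ij}|=\mu$, the combination that gives $M_{ij}$ can involve only entries of $N$ of modulus $\mu$. Therefore $\Phi^*(N_0)$ agrees with $M_0$ on $\supp M_0$, and
$$\|M_0\|\le\|\Phi^*(N_0)\|\le\|N_0\|.$$
By symmetry $\|N_0\|\le\|M_0\|$, so equality holds throughout. Since all $\Delta_{ii}$ are positive, $\Phi^*(N_0)$ vanishes outside $\supp M_0$. Thus $\Phi^*(N_0)=M_0$, and similarly $\Psi^*(M_0)=N_0$. This shows that $M_0\oplus N_0\in\mathcal S$.

Subtract this element from $T$ and repeat. We obtain $T=\sum_sT_s$, where the $T_s\in\mathcal S$ have disjoint supports and all nonzero entries of $T_s$ have the same modulus $\mu_s$. Hence $[T,T,T]=\sum_s\mu_s^2T_s\in\mathcal S$. Finally apply this to $T=z_1P_1+z_2P_2+z_3P_3$ with $P_1,P_2,P_3\in\mathcal S$. The monomials in the $z_l,\overline{z_l}$ are linearly independent functions, so the coefficient $2[P_1,P_2,P_3]$ of $z_1\overline{z_2}z_3$ lies in $\mathcal S$.\qed
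\end{proof}

In the other direction, an isomorphism of algebras gives a switching.

\begin{pro}\label{p:iso}
Let $f_k:\A_k(G)\to\A_k(G')$ be an isomorphism with $\tau_k'(f_k(M))=\tau_k(M)$ for all $M$. Define $\Phi_k$ as follows.
\begin{enumerate}
\item If $(i,j)$ lies in the support of the standard basis element $B$, put
$$\Phi_k(E_{ij})=\frac{\overline{B_{ij}}}{\tau_k(BB^\dagger)}\,\Delta_k'\,f_k(B).$$
\item If $(i,j)$ lies in no such support, put $\Phi_k(E_{ij})=0$.
\end{enumerate}
\end{pro}

We can now state the main result.

\begin{thm}\label{t:main}
The graphs $G$ and $G'$ are locally interconvertible over $\K$ if and only if there are isomorphisms $f_k:\A_k(G)\to\A_k(G')$, $k=1,\dots,m$, such that
\begin{enumerate}
\item[(a)] $\tau'_k(f_k(M))=\tau_k(M)$ for all $k$ and all $M\in\A_k(G)$;
\item[(b)] $(f_1\otimes\dots\otimes f_m)(R(G))=R(G')$;
\item[(c)] if $\K=\R$, each $f_k$ commutes with entrywise complex conjugation.
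\end{enumerate}
In this case Procedure \ref{p:iso}, applied to the $f_k$ and to their inverses, gives the switching channels.
\end{thm}

\begin{proof}
\emph{Sufficiency.} Fix $k$ and drop it from the notation. Let $B$ be a standard basis element supported in $F_1\times F_2$, and let $(i,j)\in\supp B$. Procedure \ref{p:iso} gives
$$\Phi(E_{ii})=\Delta'I_{F_1^*}/\tau(I_{F_1}),$$
which has trace $1$ by (a). If $i\ne j$, then $\tr(\Delta'f(B))=\tau(B)=0$. So $\Phi$ preserves the trace.

The nonzero rows of $f(B)$ are indexed by $F_1^*$, and
$$\tau(BB^\dagger)=\tau'(f(B)f(B)^\dagger)=r_{f(B)}\,\tau'(I_{F_1^*})=r_{f(B)}\,\tau(I_{F_1}).$$
Hence row $a$ of $\Phi(E_{ij})$ has absolute sum $\Delta'_{aa}/\tau(I_{F_1})$ if $a\in F_1^*$, and $0$ otherwise. This is (\ref{row}), with equality.

For complete positivity, let $\mathcal E$ be the Hilbert--Schmidt orthogonal projection onto $\A(G)$. It is the average of the conjugations by the unitaries commuting with $\A(G)$, so it is completely positive. With $s=|\supp B|$ we have $\mathcal E(E_{ij})=\overline{B_{ij}}B/s$. Put $\gamma_F=\tau(I_F)/|F|$ and $\Gamma=\sum_F\gamma_FI_F$. Lemma \ref{l:basis}, applied to $B$ and $B^\dagger$, gives
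$$\tau(BB^\dagger)=s\gamma_{F_1},\qquad\tau(B^\dagger B)=s\gamma_{F_2}.$$
By (a) and Lemma \ref{l:ratio} for $G'$, the ratio $\Delta'_{aa}/\Delta'_{bb}$ equals $\gamma_{F_1}/\gamma_{F_2}$ on $\supp f(B)$. Therefore
$$\Delta'^{1/2}f(B)\Delta'^{1/2}=(\gamma_{F_2}/\gamma_{F_1})^{1/2}\,\Delta'f(B).$$
Comparing the two sides on matrix units, we obtain
\begin{equation}\label{petz}
\Phi(M)=\Delta'^{1/2}\,f\big(\Gamma^{-1/2}\mathcal E(M)\Gamma^{-1/2}\big)\,\Delta'^{1/2}.
\end{equation}
This is a composition of completely positive maps. If $\K=\R$, then $\A(G)$ is closed under complex conjugation, and by (c) every map in (\ref{petz}) commutes with it. By Theorem \ref{t:char}, $\Phi$ is a switching channel.

Restore the index $k$. Procedure \ref{p:iso} gives $\Phi_k(\Delta_kB)=\Delta_k'f_k(B)$ for every basis element $B$. So (b) yields
$$\Big(\bigotimes_k\Phi_k\Big)(\rho(G))=\Big(\bigotimes_k\Phi_k\Big)(\Delta(G)R(G))=\Delta(G')R(G')=\rho(G').$$
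The inverses $f_k^{-1}$ also satisfy (a)--(c), and give the reverse conversion.

\emph{Necessity.} Let $\Phi=\bigotimes_k\Phi_k$ and $\Psi=\bigotimes_k\Psi_k$ convert $\rho=\rho(G)$ and $\rho'=\rho(G')$ into each other.

\emph{Step 1: we may assume that every $\Psi_k\Phi_k$ is idempotent.} The closure of the set of tuples $((\Psi_k\Phi_k)^t)_{k=1}^m$, $t\ge1$, is a compact semigroup, so it contains an idempotent. Take a sequence of exponents $t$ along which the tuples converge to it. Pass to a subsequence along which every $(\Psi_k\Phi_k)^{t-1}\Psi_k$ converges, and replace $\Psi_k$ by this limit. The new maps are switching channels, their tensor product still takes $\rho'$ to $\rho$, and $\Psi_k\Phi_k$ is now idempotent.

\emph{Step 2: $\Phi_k(\Delta_k)=\Delta_k'$ and $\Psi_k(\Delta'_k)=\Delta_k$.} Let $O$ and $O'$ be the off-diagonal parts of $\rho$ and $\rho'$. By (\ref{cons}), $O'$ is the off-diagonal part of $\Phi(O)$, and
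$$\|O'\|_1\le\|\Phi(O)\|_1\le\|O\|_1.$$
By symmetry $\|O\|_1\le\|O'\|_1$, so $\Phi(O)=O'$. Thus $\Phi$ takes the diagonal part of $\rho$ to that of $\rho'$. Taking partial traces gives the claim for $\Phi_k$, and the claim for $\Psi_k$ is symmetric.

\emph{Step 3: $\Phi^*(R')=R$ and $\Psi^*(R)=R'$.} By Step 2, (\ref{contr}) holds for $\Phi$ and $\Psi$ with the norms defined by $\Delta(G)$ and $\Delta(G')$. For the associated inner product,
$$\langle R,\Phi^*(R')\rangle=\tr\big(\rho\,\Phi^*(R'^\dagger)\big)=\tr(\rho'R'^\dagger)=\|R'\|^2.$$
The Cauchy--Schwarz inequality and (\ref{contr}) give $\|R'\|\le\|R\|$. By symmetry the two norms are equal. Hence
$$\|R-\Phi^*(R')\|^2=\|R\|^2-2\|R'\|^2+\|\Phi^*(R')\|^2\le0.$$
The second identity follows in the same way.

\emph{Step 4: the isomorphisms.} By Steps 1 and 3, $R$ is fixed by the tensor product of the idempotents $\Phi_k^*\Psi_k^*$. So it lies in the tensor product of their ranges, and every $k$-slice of $R$ is fixed by $\Phi_k^*\Psi_k^*$.

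A matrix $M$ is fixed by $\Phi_k^*\Psi_k^*$ exactly when $M\oplus\Psi_k^*(M)$ belongs to the algebra $\mathcal S$ of Lemma \ref{l:pair} for the pair $\Phi_k,\Psi_k$. These matrices therefore form a twisted coherent algebra containing $\A_k(G)$, on which $\Psi_k^*$ is injective and preserves the three operations. Let $f_k$ be the restriction of $\Psi_k^*$ to $\A_k(G)$. Step 2 gives (a), Step 3 gives (b), and Theorem \ref{t:char} gives (c).

It remains to identify the image of $f_k$. The span of the $k$-slices of $R$ is obtained by applying all linear functionals to the other tensor factors. Since the maps $f_l$ are injective, (b) shows that $f_k$ takes this span onto the span of the $k$-slices of $R'$. Hence $f_k(\A_k(G))=\A_k(G')$.\qed
\end{proof}

At the end of this section we return to the setting of \cite{DAB}, where each party holds one qubit. There the Pauli switchings turn out to be complete.

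\begin{cor}\label{c:pauli}
Let $\K=\R$ and $V_k=W_k=\{0,1\}$ for all $k$. Suppose that for every $k$ some edge of $G$ joins two vertices that differ in the $k$-th bit, as happens when $G$ is connected. Then $G$ and $G'$ are locally interconvertible if and only if $\rho(G')=P\rho(G)P^\dagger$ for a tensor product $P$ of the matrices $I_2,X,Y,Z$.
\end{cor}

\begin{proof}
Sufficiency follows from Corollary \ref{c:unitary}. For necessity, let $\nu_k(G)>0$ be the sum of $|\rho(G)_{xy}|$ over the pairs $x,y$ that differ in the $k$-th bit. Let $\alpha_k,\beta_k$ be the parameters (\ref{qubit}) of $\Phi_k$. By (\ref{cons}),
$$\nu_k(G')\le(|\alpha_k|+|\beta_k|)\,\nu_k(G),\qquad|\alpha_k|+|\beta_k|\le1.$$
The analogous inequalities hold for $\Psi_k$, so $|\alpha_k|+|\beta_k|=1$ for both channels. By the proof of Corollary \ref{c:qubit}, all $\Phi_k$ and $\Psi_k$ are mixtures of Pauli conjugations. Thus each of the two states is an average of Pauli conjugates of the other, and they have equal Hilbert--Schmidt norms. This norm is strictly convex, so every conjugate occurring in the average for $\rho(G')$ equals $\rho(G')$.\qed
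\end{proof}

\section{Deciding interconvertibility and the Weisfeiler--Leman test}

Now let $m=1$, with $G$ on $V$ and $G'$ on $W$. Then $R(G)_{ij}=L(G)_{ij}/L(G)_{ii}$, and $\A(G)$ is generated by this one matrix. Let $\mathcal C$ be the twisted coherent algebra on $V\sqcup W$ generated by $Q=R(G)\oplus R(G')$. For real weights it is computed by the following signed form of colour refinement.

\begin{pro}\label{p:ref}
Start with the list of matrices $I,Q,Q^T$.
\begin{enumerate}
\item Given the list $M_1,\dots,M_t$, attach to each position $(x,y)$ the vector $v_{xy}=((M_1)_{xy},\dots,(M_t)_{xy})$. Group the positions with nonzero vectors according to equality of the vectors up to sign.
\item For each group form a matrix $B$. At a position in the group, its entry is the sign of the first nonzero coordinate of $v_{xy}$. Elsewhere its entry is $0$.
\item Replace the list by all matrices $B$, $B^T$ and $BB'$ formed from the output of step 2. Return to step 1, and stop when the number of groups no longer grows.
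\end{enumerate}
\end{pro}

\begin{thm}\label{t:alg}
The graphs $G$ and $G'$ are interconvertible if and only if every fibre $F$ of $\mathcal C$ satisfies
\begin{equation}\label{mass}
\sum_{i\in F\cap V}\rho(G)_{ii}=\sum_{a\in F\cap W}\rho(G')_{aa}.
\end{equation}
For real rational weights, Procedure \ref{p:ref} computes the standard basis of $\mathcal C$, and so decides interconvertibility, in deterministic polynomial time.
\end{thm}

\begin{proof}
The elements of $\mathcal C$ are block diagonal matrices $M\oplus N$, and its projections onto the two blocks are $\A(G)$ and $\A(G')$. By Lemma \ref{l:basis}, condition (\ref{mass}) says that $\tau(M)=\tau'(N)$ for all $M\oplus N\in\mathcal C$.

If $f$ is as in Theorem \ref{t:main}, the matrices $M\oplus f(M)$ form a twisted coherent algebra containing $Q$. It contains $\mathcal C$, and (\ref{mass}) follows from (a). Conversely, (\ref{mass}) gives $\tau(MM^\dagger)=\tau'(NN^\dagger)$ on $\mathcal C$, so $M=0$ if and only if $N=0$. Then $M\mapsto N$ is an isomorphism satisfying (a) and (b). For real weights $\mathcal C$ is closed under complex conjugation, which gives (c).

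We turn to the procedure. The span of the matrices formed in step 2 contains the current list and is closed under the ternary product. Suppose that the list lies in $\mathcal C$. On the support of a standard basis element of $\mathcal C$, the vectors $v_{xy}$ differ by the same phases as the entries of that element. The vectors are real, so these phases are signs unless the vectors vanish. Hence every matrix formed in step 2 is a combination of standard basis elements of $\mathcal C$.

By induction, the successive spans form an increasing chain in $\mathcal C$. When the chain stops growing, the span is also closed under products and adjoints, and so equals $\mathcal C$. This takes at most $(|V|+|W|)^2$ rounds. After the first round, the lists have polynomial length and integer entries of modulus at most $|V|+|W|$.\qed
\end{proof}

The \emph{coherent algebra} $\mathcal W(G)$ of a simple graph is the smallest subspace that contains $I$, $J$ and $A(G)$ and is closed under the matrix product, the adjoint and the Schur product. It has a unique basis of $0/1$ matrices with sum $J$. We use the following standard fact \cite{WL,MRV}. The two-dimensional Weisfeiler--Leman test fails to distinguish $G$ and $G'$ if and only if some linear bijection $\mathcal W(G)\to\mathcal W(G')$ preserves these three operations and takes $A(G)$ to $A(G')$.

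\begin{thm}\label{t:wl}
Two connected simple graphs, each with at least two vertices, are interconvertible if and only if the two-dimensional Weisfeiler--Leman test does not distinguish them. The same holds for their combinatorial Laplacian states.
\end{thm}

\begin{proof}
Let $A$ be the $0/1$ adjacency matrix of $G$ and put $P=I+D^{-1}A$. Then $P=R(G)$ for the signless Laplacian and $P=2I-R(G)$ for the combinatorial one, so $P$ generates $\A(G)$. The algebra $\mathcal W(G)$ is twisted coherent. It contains $D=I\circ A^2$, hence $D^{-1}$, and hence $P$. Thus $\A(G)\subseteq\mathcal W(G)$.

By connectivity, all entries of $P^t$ are positive for large $t$. So the standard basis of $\A(G)$ can be chosen to consist of $0/1$ matrices with sum $J$. Moreover, $A$ is the sum of the basis matrices that occur in $P-I$. Therefore $\A(G)=\mathcal W(G)$, and likewise for $G'$.

Let $f$ be as in Theorem \ref{t:main}. It takes each $0/1$ basis matrix to a phase times a $0/1$ basis matrix. Since $f(P^t)=P'^t$ and both matrices have positive entries, all these phases are $1$. So $f$ preserves the Schur product, and $f(P-I)=P'-I$ gives $f(A)=A'$.

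Conversely, let $f$ be an isomorphism of coherent algebras with $f(A)=A'$. It takes the $0/1$ basis to the $0/1$ basis. So it preserves $J$ and the ternary product, and commutes with complex conjugation. It takes $D$ to $D'$, and hence $P$ to $P'$. The identity $(I_FJI_F)^2=|F|\,I_FJI_F$ shows that it preserves the sizes of the fibres, and hence the trace. As $\tau(M)=\tr(DM)/\tr D$, conditions (a)--(c) hold.\qed
\end{proof}

The following examples show that switching channels relate graphs that no unitary switching can relate.

\begin{ex}
Let $G$ be the Shrikhande graph and $G'$ the $4\times4$ rook's graph. They are non-isomorphic strongly regular graphs with parameters $(16,6,2,2)$ \cite{Shrikhande}, and they represent states of four qubits. By Corollary \ref{c:unitary}, no unitary switching converts one into the other. Their algebras are spanned by the identity and the adjacency matrices of the graph and its complement. With $A'=A(G')$, Procedure \ref{p:iso} gives
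$$\Phi(E_{ij})=\begin{cases}I/16&\text{if } i=j,\\ A'/96&\text{if } i,j\text{ are adjacent in }G,\\ (J-I-A')/144&\text{otherwise.}\end{cases}$$
This switching channel takes $\rho(G)$ to $\rho(G')$. Exchanging the roles of the graphs gives the reverse conversion.
\end{ex}

\begin{ex}\label{e:signed}
For $c\ge3$ let $C$ be the cyclic shift matrix of order $c$, and put
$$M=\begin{bmatrix}1&1\\-1&-1\end{bmatrix},\qquad A_c=C\otimes M+C^T\otimes M^T.$$
This is the adjacency matrix of a connected $4$-regular signed graph $G_c$ of order $2c$, known from \cite{MS}. Since $M^2=0$ and $MM^T+M^TM=4I_2$, we have $A_c^2=4I$. Thus $R(G_c)=I+A_c/4$, the algebra $\A(G_c)$ is spanned by $I$ and $A_c$, and $\tau(A_c)=0$. By Theorem \ref{t:main}, all the graphs $G_c$ are interconvertible. In particular, for $n\ge3$ the $n$-qubit state $\rho(G_{2^{n-1}})$ can be compressed to three qubits and restored exactly by switchings. So for signed graphs not even the order is an invariant, in contrast with Theorem \ref{t:wl}.
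\end{ex}

\section{Conclusion}

We have determined all quantum channels that act on Laplacian states by graph switching, and the equivalence of graphs that they generate. The unitary ones are monomial. This excludes the Hadamard gate, although the gate followed by a measurement is allowed. With single qubit parties and real connected graphs, the only reversible conversions are the Pauli switchings. With one party, the reversible conversions of connected simple graphs are exactly those permitted by the two-dimensional Weisfeiler--Leman test, which thereby acquires a physical meaning.

Two questions remain open here. For several parties Theorem \ref{t:main} is an exact criterion, but we have no efficient way to search for the isomorphisms $f_k$. For conversion in one direction and one party, Theorem \ref{t:char} gives a semidefinite feasibility problem, and a combinatorial description of the resulting order on graphs would be of interest.

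\end{document}
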